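# Approximate matching under translation by sorting and binary search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Kaplan, Kipper, Mulzer, Rote, Sharir and Xiao gave algorithms for approximating the best size-$k$ matching between two planar point sets under translation, and for building an approximate matching diagram. We give short proofs of both results. Their greedy clustering and its dynamic data structure are replaced by taking every $\lceil k/2\rceil$-th entry of three sorted lists. Their nested grids, clipped to Voronoi cells, are replaced by one weighted Voronoi diagram whose sites are found by binary search. The new diagram is smaller by a factor $\log(1/\varepsilon)$, and the proof avoids a gap in the original argument.

## 1. Introduction

Let $A,B\subset\mathbb R^2$ with $|A|=m\le n=|B|$. Fix $1\le k\le m$, $p\in[1,\infty]$ and $0<\varepsilon\le1$. A *$k$-matching* is a set $M\subseteq A\times B$ of $k$ pairs that uses no point of $A$ or of $B$ twice. For a translation $t\in\mathbb R^2$, put

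$$\operatorname{cost}(M,t)=\Big(\frac1k\sum_{(a,b)\in M}|a+t-b|^p\Big)^{1/p},\qquad f(t)=\min_M\operatorname{cost}(M,t).$$

Here $|\cdot|$ is the Euclidean norm. For $p=\infty$ the cost is the largest of the $k$ distances.

A *$(1+\varepsilon)$-approximate matching diagram* is a planar subdivision with a $k$-matching $M_\sigma$ for each face $\sigma$, such that $\operatorname{cost}(M_\sigma,t)\le(1+\varepsilon)f(t)$ for all $t\in\sigma$.

As in [1], matching at a fixed translation is a black box. Given $s$, an *oracle* returns a $k$-matching $M_s$ and its cost, with $\operatorname{cost}(M_s,s)\le(1+\varepsilon/2)f(s)$. Its running time is $W=W(m,n,k,\varepsilon/2)$. This includes reading the input, so $W\ge n$. The notation $\tilde O$ hides factors polylogarithmic in $n$ and $1/\varepsilon$.

### Previous results

Cabello, Giannopoulos, Knauer and Rote [2] approximated the best translation for the earth mover's distance using $O(mn/\varepsilon^2)$ fixed-translation computations. The best bounds I know for the general problem are the two main results of Agarwal et al. [1]:

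* **[1, Theorem 4.5].** A $(1+\varepsilon)$-approximately optimal translation and matching can be found in time $\tilde O\big(mn+\frac{mn}{k\varepsilon^2}W\big)$.
* **[1, Theorem 4.7].** A $(1+\varepsilon)$-approximate matching diagram of size $O\big(\frac{mn}{k\varepsilon^2}\log\frac1\varepsilon\big)$ can be built in time $\tilde O(mn)+O\big(\frac{mn}{k\varepsilon^2}\log\frac1\varepsilon\cdot W\big)$. (The size quoted in the introduction of [1] is the case $k=\Theta(m)$.)

I know of no other proof of these results.

### What is new

We prove both results for all $p$ and $k$, with the same oracle.

**Theorem.** *Given the oracle, one can deterministically compute:*

1. *a translation $t$ and a $k$-matching $M$ with $\operatorname{cost}(M,t)\le(1+\varepsilon)\min f$, in time $O\big(mn\log n+\frac{mn}{k\varepsilon^2}W\big)$;*
2. *a $(1+\varepsilon)$-approximate matching diagram of size $O\big(\frac{mn}{k\varepsilon^2}\big)$, in time $\tilde O(mn)+O\big(\frac{mn}{k\varepsilon^2}\log\frac2\varepsilon\cdot W\big)$.*

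*The implied constants do not depend on $p$.*

The proofs in [1] repeatedly find and delete an approximately smallest disk containing $k/2$ points. Doing so efficiently requires the dynamic data structure of Carmi et al. [3]. We need only sorting, and part 1 then takes one lemma and a grid search.

For part 2, the construction in [1] surrounds each cluster centre with exponentially growing grids and clips them to its Voronoi cell. Correctness is referred to an earlier three-case analysis, one case of which does not carry over (see Section 5). Our proof consists of a geometric series and a binary search. It also removes the logarithm from the size bound.

### Tools and credit

We use the real RAM with the floor, logarithm and bit operations customary for compressed quadtrees [7], on which [1] also relies. We quote two textbook facts.

* **Z-order** [5, 7]. Any $N$ points in a square can be sorted in $O(N\log N)$ time so that the points in each half-open quadtree cell of the square are consecutive. This is the depth-first order of the quadtree.
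* **Additively weighted Voronoi diagrams** [6]. Given $K$ sites $s$ with weights $g(s)\ge0$, subdivide the plane according to which site minimizes $g(s)+|t-s|$. This subdivision has size $O(K)$ and can be built in $O(K\log K)$ time. Its edges are straight or hyperbolic.

The difference set $B-A$, the use of Markov's inequality and the grid search come from [2]. The role of Lipschitz continuity was identified in [1]. The three shifted grids are Chan's [4]; see [5] for their history in combination with Z-order. Additively weighted distances to cluster centres give constant-factor approximations for related problems in [3, 8].

## 2. Three sorted lists

Let $T$ be the multiset of the $N=mn$ points $b-a$, for $(a,b)\in A\times B$. Put $h=\lceil k/2\rceil$.

A $k$-matching $M$ selects $k$ entries of $T$, and $\operatorname{cost}(M,t)$ is the $p$-mean of their distances to $t$. Moving $t$ by $d$ changes each distance by at most $d$, so by Minkowski's inequality it changes the $p$-mean by at most $d$. Thus **$\operatorname{cost}(M,\cdot)$ and $f$ are 1-Lipschitz.**

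For $\alpha\in\{0,\frac13,\frac23\}$ and $j\in\mathbb Z$, the axis-parallel lines with coordinates in $4^j(\alpha+\mathbb Z)$ cut the plane into half-open squares, called *cells*. Since $4(\alpha+\mathbb Z)\subset\alpha+\mathbb Z$, the cells for a fixed $\alpha$ are nested. They form every second level of a quadtree. Translate $B$ so that $T$ lies in the positive quadrant; then for each $\alpha$ some cell contains all of $T$.

For each $\alpha$, sort $T$ in Z-order with respect to such a cell. The entries in any cell are then consecutive in that cell's list. Call every $h$-th entry of each list a *sample*. There are at most $3N/h\le6N/k$ samples. The *samples of a cell* are the samples of its own list that lie in it.

**Lemma 1.** *If $f(t)=0$, then $t$ is a sample. Otherwise $t$ lies in a cell $Q$, called its **home**, such that:*

* *the side $\ell$ of $Q$ satisfies $12f(t)<\ell\le48f(t)$;*
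* *$Q$ contains a set $H$ of $h$ entries of $T$ whose average distance to $t$ is at most $f(t)$.*

*In particular, $Q$ has a sample.*

*Proof.* The $k$ entries selected by an optimal matching at $t$ have average distance at most $f(t)$ from $t$, since the mean is at most the $p$-mean. Let $H$ consist of the $h$ nearest of them. Their average distance is also at most $f(t)$. At least $k/2$ of the $k$ entries are at least as far from $t$ as every entry of $H$. Hence $H$ lies in the closed disk $D$ of radius $2f(t)$ about $t$.

If $f(t)=0$, a small cell around $t$ contains at least $h$ entries, all equal to $t$. They are consecutive, so one is a sample.

Otherwise let $\ell$ be the power of 4 in $(12f(t),48f(t)]$. Together, the vertical lines of the three grids of side $\ell$ have spacing $\ell/3>4f(t)$, and so do the horizontal lines. Thus $D$ meets at most one vertical and one horizontal line. It therefore avoids all lines of one of the three grids, and lies in a cell of that grid. ∎

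## 3. The best translation

**Algorithm.** Call the oracle at each sample $\xi$, and let $r=\operatorname{cost}(M_\xi,\xi)$. If $r>0$, cover the disk of radius $68r$ about $\xi$ by a grid of spacing $\varepsilon r/312$, and call the oracle at its $O(\varepsilon^{-2})$ points. Return the cheapest pair $(M_s,s)$ seen.

*Proof of part 1.* The algorithm sorts three lists and makes $O(N/(k\varepsilon^2))$ oracle calls, which gives the time bound.

Let $t^*$ minimize $f$, and put $f^*=f(t^*)$. If $f^*=0$, then $t^*$ is a sample and the algorithm returns cost 0. Otherwise let $\xi$ be a sample of the home of $t^*$. Then $|\xi-t^*|\le48\sqrt2\,f^*<68f^*$, so

$$f^*\le r\le\tfrac32f(\xi)\le\tfrac32\cdot69f^*<104f^*.$$

Thus $t^*$ lies in the disk about $\xi$, and some grid point $s$ has $|s-t^*|\le\varepsilon r/312\le\varepsilon f^*/3$. For this point,

$$\operatorname{cost}(M_s,s)\le(1+\varepsilon/2)(1+\varepsilon/3)f^*\le(1+\varepsilon)f^*.\qquad∎$$

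## 4. The diagram

Put $g(s)=\operatorname{cost}(M_s,s)/(1+\varepsilon/2)$. One oracle call evaluates $g(s)$, and $g(s)\le f(s)$. Say that $s$ *serves* $t$ if

$$g(s)+|t-s|\le(1+\varepsilon/3)f(t).$$

In that case Lipschitz continuity gives

$$\operatorname{cost}(M_s,t)\le(1+\varepsilon/2)\big(g(s)+|t-s|\big)\le(1+\varepsilon)f(t).$$

**It therefore suffices to find $O(N/(k\varepsilon^2))$ sites such that every $t$ is served by some site.** The site minimizing $g(s)+|t-s|$ then serves $t$ too. So the additively weighted Voronoi diagram, with $M_s$ attached to the face of $s$, is the required diagram.

The samples will be sites. We measure how far a sample $\xi$ is from serving $t$ by its *excess*

$$E_\xi(t)=g(\xi)+|t-\xi|-f(t).$$

Since $f$ is 1-Lipschitz, $E_\xi$ is 2-Lipschitz and **nondecreasing along every ray from $\xi$**. We first show that the excess is small in total. We then walk along rays and add a site each time it grows by one step.

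### The excess is small in total

Give each sample $\xi$ the following *tokens*, each with a length $\lambda$ and a weight $w$:

* one of length $g(\xi)$ and weight 1;
* one of length $|\xi-\xi'|$ and weight 1, where $\xi'$ is the next sample in its list, if there is one;
* one of length $|\xi-x|$ and weight $1/h$, for each entry $x$ fewer than $h$ positions from $\xi$ in its list.

There are $O(N)$ tokens, and the tokens of each sample have total weight at most 4.

For a cell $Q$ of side $\ell_Q$, define its *step* $\eta_Q=\varepsilon\ell_Q/720$. Its *budget* $\mu_Q$ is the sum of $w\lambda$ over those tokens of its samples that satisfy

$$\frac{\eta_Q}{4N}\le\lambda\le2\ell_Q.\tag{1}$$

The lower cutoff serves only to make the budgets quick to compute.

**Lemma 2.**

*(a) $\sum_Q\mu_Q/\ell_Q=O(N/k)$.*

*(b) If $Q$ is the home of $t$ and $\xi$ is any sample of $Q$, then $E_\xi(t)\le\mu_Q+\eta_Q$.*

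*Proof.* (a) A token is counted by at most one cell of each side $\ell=4^j\ge\lambda/2$. It therefore contributes at most $w(2+\frac12+\frac18+\cdots)<3w$ to the sum. The total weight is $O(N/k)$.

(b) Let $H$ be as in Lemma 1. Let $L$ be the sum of the distances between consecutive samples of $Q$. The entries in $Q$ form a run of length at least $h$, so each $x\in H$ is fewer than $h$ positions from some sample $\xi_x$ of $Q$. By the triangle inequality,

$$|t-\xi|\le|t-x|+|x-\xi_x|+L.$$

Averaging over $x\in H$ gives

$$E_\xi(t)\le g(\xi)+L+\frac1h\sum_{x\in H}|x-\xi_x|.$$

The right side is a sum of $w\lambda$ over distinct tokens of samples of $Q$. All these tokens have $\lambda\le2\ell_Q$, because $Q$ has diameter $\sqrt2\,\ell_Q$ and

$$g(\xi)\le f(\xi)\le f(t)+\sqrt2\,\ell_Q<2\ell_Q.$$

Those with $\lambda<\eta_Q/(4N)$ have total weight at most $4N$, so they contribute at most $\eta_Q$. The rest contribute at most $\mu_Q$. ∎

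### The sites

Make every sample a site. Then process each cell $Q$ with $\mu_Q\ge\eta_Q$ as follows, dropping the subscript $Q$.

Choose a sample $\xi$ of $Q$ and draw $\lceil4\pi\ell/\eta\rceil=O(1/\varepsilon)$ equally spaced rays from it. On each ray, let $y_i$ be the point at distance $i\eta$ from $\xi$, for $0\le i\le J=\lceil2\ell/\eta\rceil$. Every point of $Q$ is within $\eta$ of such a point: rotating it to the nearest ray and rounding its radius each move it by at most $\eta/2$.

On a given ray, define

$$G(i)=g(\xi)+i\eta-g(y_i)\quad(0\le i\le J),\qquad G(J+1)=\infty.$$

Then $G(0)=0$. Also $G(i)\ge E_\xi(y_i)$ for $i\le J$, because $g\le f$.

For each ray and each *level* $c\in\{\eta,2\eta,3\eta,\dots\}$ with $c\le\mu$, use binary search to find an index $i$ with

$$G(i-1)<c\le G(i).\tag{2}$$

If $i\le J$, make $y_i$ a site.

The search does not need $G$ to be monotone. It keeps indices $u<v$ with $G(u)<c\le G(v)$, starting from $0$ and $J+1$, and halves the gap with each oracle call.

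**Lemma 3.** *Every $t\in\mathbb R^2$ is served by a site.*

*Proof.* If $f(t)=0$, then $t$ is a sample and serves itself. Otherwise let $Q$ be the home of $t$. Let $\xi$ be the sample chosen for $Q$, or any sample of $Q$ if $Q$ was not processed. Write $E=E_\xi$. Since $\ell\le48f(t)$, we have $5\eta\le\varepsilon f(t)/3$.

If $E(t)<3\eta$, then $\xi$ serves $t$. Otherwise let $c$ be the multiple of $\eta$ with

$$E(t)-3\eta<c\le E(t)-2\eta.$$

Then $c\ge\eta$, and $c\le\mu$ by Lemma 2(b). So $Q$ was processed and $c$ was one of its levels.

Choose a ray and a point $y_j$ on it with $|t-y_j|\le\eta$. Let $i$ be the index found for this ray and the level $c$. By (2),

$$E(y_{i-1})\le G(i-1)<c\le E(t)-2\eta\le E(y_j).$$

Since $E$ is nondecreasing along the ray, $i\le j$. Hence $y_i$ is a site, and

$$\begin{aligned}
g(y_i)+|t-y_i|&\le g(y_i)+(j-i)\eta+\eta\\
&=g(\xi)+j\eta+\eta-G(i)\\
&\le g(\xi)+|t-\xi|+2\eta-c\\
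&=f(t)+E(t)+2\eta-c\\
&<f(t)+5\eta.
\end{aligned}$$

So $y_i$ serves $t$. ∎

*Proof of part 2.* Lemma 3 gives correctness. Put $K=N/(k\varepsilon^2)$.

A processed cell has $O(1/\varepsilon)$ rays and at most $\mu_Q/\eta_Q$ levels, so it causes $O(\varepsilon^{-2}\mu_Q/\ell_Q)$ searches. By Lemma 2(a) there are $O(K)$ searches in all. Hence there are $O(K)$ sites, and the diagram has size $O(K)$.

The running time has three parts.

* **Lists and budgets.** By (1), each token is counted by $O(\log(2N/\varepsilon))$ cells. List these (cell, token) pairs, sort them by cell, and add. This finds every cell with a positive budget, together with its budget and one of its samples. Apart from the oracle calls at the samples, this takes $\tilde O(N)$ time.
* **Oracle calls.** There is one call per sample and $O(\log(2/\varepsilon))$ per search, for total time $O(K\log(2/\varepsilon)\,W)$.
* **The Voronoi diagram.** This takes $O(K\log K)$ time. The previous term absorbs it, since $\log K=O(\log n+\log(2/\varepsilon))$ and $W\ge n$. ∎

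## 5. The gap in the earlier diagram argument

This section is not used in the proofs. It explains why part 2 needs more than a substitution of samples into the construction of [1].

Section 3 of [1] places grids around each $\xi\in T$, out to distance $O(f(\xi)/\varepsilon)$. The rest of the Voronoi cell of $\xi$ receives the matching that is optimal at $\xi$. This is justified by the inequality $f(t)\ge|t-\xi|$, which holds when $\xi$ is the point of $T$ nearest to $t$.

For Theorem 4.7, [1] applies the same construction to the cluster centres, with different constants. For the nearest cluster centre, however, the inequality holds only up to a constant factor. That does not yield a $(1+\varepsilon)$-approximation.

For example, take $p=1$, $k=4$, and the sets $A=\{0,10,40,100\}$ and $B=A\cup\{1\}$ on the $x$-axis. The multiset $T$ is

$$0,0,0,0,\quad 1,-9,-39,-99,\quad \pm10,\pm30,\pm40,\pm60,\pm90,\pm100.$$

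Repeatedly removing a smallest disk that contains at least two entries, with ties broken to the left, gives the centres

$$0,\ -99.5,\ -39.5,\ -9.5,\ 5.5,\ 35,\ 95,\ -75,\ 15.$$

The translation $t=1$ lies in the Voronoi cell of $0$. Since $f(0)=0$, the grids around $0$ have size zero whatever the constants, and the whole cell receives the identity matching. At $t=1$ that matching costs 1. Replacing its pair $(0,0)$ by $(0,1)$ gives cost $3/4$. So the construction, as described, fails for $\varepsilon<1/3$. The statement of [1, Theorem 4.7] is nevertheless true, by part 2 above.
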